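# The $k^{-1}$ Connectivity Law of Spatial Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** A spatial network links randomly placed nodes that lie within a cutoff distance. Herrmann, Barthélemy and Provero computed its connectivity distribution for infinitely many nodes in a fixed dimension, and asked which node distributions flow to the fixed point $P(k)\propto k^{-1}$. We answer with a necessary and sufficient condition that holds for arbitrary node distributions. For log-concave densities we then remove the limit of infinite size: an exact inequality, valid for every number of nodes $N$, dimension $D$, norm and cutoff, forces any broad connectivity distribution to follow $k^{-1}$. Finally, for independent non-uniform log-concave coordinates, we determine $P(k)$ when $N$ and $D$ diverge at any relative rate. It is a $k^{-1}$ law with a log-normal truncation.

## I. Introduction

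Many networks are built from data by treating objects as points and linking the pairs at distance at most $R$. For $N$ points of density $p(x)$, Herrmann, Barthélemy and Provero [1] obtained the connectivity distribution

$$P(k;\alpha)=\frac{\alpha^k}{k!}\int dx\,p^{k+1}(x)\,e^{-\alpha p(x)} \tag{1}$$

as $N\to\infty$ in fixed dimension, where $\alpha$ is $N$ times the volume of a ball of radius $R$ (see also [2]). They related scale-free behavior to the divergence of $H_a=\int p^{1+a}dx$ and realized every exponent larger than one. They also noted that $k^{-1}$, the law seen in gene expression networks, is a fixed point under changes of $\alpha$. Their main open problem was to classify the node distributions that flow to it.

Later studies applied Eq. (1) to recurrence networks, where the exponent one appears again [3], and examined isolated nodes for self-similar measures [4]. In high dimension, much of the work concerns uniform points on a sphere [5], whose connectivity is binomial. Independent coordinates were treated in [6,7] for $D\to\infty$ with a fixed number of nodes. That limit is a thresholded Gaussian model, whose broad connectivity distribution was approximated by Laplace's method in [8]. Hubs are also familiar in high-dimensional nearest-neighbor graphs [9]. To our knowledge, neither the classification nor the pointwise behavior of $P(k)$ in the joint limit has been obtained. This paper gives both.

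We build on two existing ideas. The first is that a broadly distributed logarithm produces a $1/x$ law [10], as in explanations of Zipf's law [11]. The second is the exponential tilting used in data compression to prove a central limit theorem for the logarithm of the mass of a random ball, at fixed $R^2/D$ [12]. Broadness alone is not sufficient here, and a central limit theorem does not determine any individual $P(k)$. We therefore need estimates that are local in $k$ and uniform in $R$.

## II. The fixed point of a spatial network

### A. General expression

Let $X$ be the position of a node in a separable metric space, and let $q(x)$ be the probability of the closed ball of radius $R$ around $x$. Then $q(X)>0$ almost surely. For a positive random variable $\rho$, set

$$P(k;\alpha)=\frac{1}{k!}\,\mathbb E\left[(\alpha\rho)^ke^{-\alpha\rho}\right],\qquad H_a=\mathbb E\rho^a . \tag{2}$$

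The choice $\rho=p(X)$ gives Eq. (1). The choice $\rho=q(X)$ gives the exact connectivity distribution for any node distribution, singular or not, when the number of other nodes is Poisson with mean $\alpha$.

All limits are taken along sequences in which the space, the node distribution and the cutoff may vary. The letters $c,C$ denote positive constants, and $A\asymp B$ means $cB\le A\le CB$.

For $k\ge1$ write

$$g_k(s)=kP(k;e^s)=\mathbb E\,\kappa_k(s+\ln\rho),\qquad \kappa_k(y)=\frac{e^{ky-e^y}}{(k-1)!}.$$

Here $\kappa_k$ is the density of $\ln\gamma_k$, where $\gamma_k$ is a sum of $k$ independent unit exponentials. Each $g_k$ is therefore a probability density. The flow equation of [1] becomes

$$g_k'=k\,(g_k-g_{k+1}). \tag{3}$$

Let $\|\cdot\|$ be the norm of $L^2(ds)$. The bound $\kappa_k(y)\le C_k\kappa_1(y-\ln2)$ and Eq. (3) give

$$\|g_k\|\le C_k\|g_1\|,\qquad \|g_1^{(j)}\|\le C_j\|g_1\|, \tag{4}$$

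with constants independent of $\rho$.

### B. Node distributions that flow to the fixed point

Reference [1] leaves the limiting procedure unspecified, and we treat two readings of it.

In the first, the scale $\alpha$ is prescribed along the sequence. Let $Q$ be the law of $\lambda=\alpha\rho$ weighted by $\lambda e^{-\lambda}/P(1;\alpha)$. For $x>1$,

$$\frac{kP(k;x\alpha)}{P(1;\alpha)}=\frac{x^k}{(k-1)!}\int\lambda^{k-1}e^{-(x-1)\lambda}\,Q(d\lambda). \tag{5}$$

If this tends to 1 for $k=1$ and all $x>1$, the continuity theorem for Laplace transforms gives $Q\to e^{-\lambda}d\lambda$ weakly. Conversely, that convergence gives the limit 1 for every $k$, since the integrand is bounded and continuous. Removing the weight, we find that (5) tends to 1 for all $k$ and all $x>1$ if and only if

$$\frac{\Pr\{y_1\le\ln(\alpha\rho)\le y_2\}}{P(1;\alpha)}\to y_2-y_1\qquad\text{for all }y_1<y_2. \tag{6}$$

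This elementary criterion parallels the Tauberian conditions of occupancy theory [13].

The second reading concerns the node distribution alone, with no tuning of $\alpha$. Draw $s=\ln\alpha$ from the probability measure

$$\omega(ds)=g_1(s)^2\,ds/\|g_1\|^2,$$

which favors the scales where the amplitude $P(1;\alpha)$ is appreciable. We say that the sequence *flows to the fixed point* if $kP(k;\alpha)/P(1;\alpha)\to1$ in $\omega$-probability for every $k\ge1$. Define

$$\varepsilon^2=\int\Big(\frac{g_2}{g_1}-1\Big)^2d\omega=\frac{\|g_1'\|^2}{\|g_1\|^2}.$$

Let $\rho'$ be an independent copy of $\rho$, and put $U=\rho\rho'/(\rho+\rho')^2$. Integrating over $\alpha$ and symmetrizing gives $\|g_1\|^2=\int g_1g_2=\mathbb EU$ and $\|g_2\|^2=6\,\mathbb EU^2$. Hence

$$\varepsilon^2=\frac{6\,\mathbb EU^2}{\mathbb EU}-1. \tag{7}$$

This one number controls every connectivity. Integration by parts and Eq. (4) give, for $j\ge1$,

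$$\|g_1^{(j)}\|^2\le\|g_1'\|\,\|g_1^{(2j-1)}\|\le C_j\,\varepsilon\|g_1\|^2 .$$

By Eq. (3), $g_k-g_1$ is a fixed linear combination of $g_1',\dots,g_1^{(k-1)}$. Therefore

$$\int\Big(\frac{g_k}{g_1}-1\Big)^2d\omega\le C_k\,\varepsilon. \tag{8}$$

In the other direction, the Cauchy–Schwarz inequality gives $g_2^2\le2g_1g_3$. Thus $\int(g_2/g_1)^4d\omega\le4\|g_3\|^2/\|g_1\|^2\le C$. By uniform integrability, $g_2/g_1\to1$ in $\omega$-probability implies $\varepsilon\to0$.

Finally, the Fourier transform of $g_1$ is $\Gamma(1-it)H_{it}$. By Plancherel's theorem, $\varepsilon^2$ is the second moment of the even probability measure

$$\nu(dt)\propto\frac{\pi t}{\sinh\pi t}\,|H_{it}|^2\,dt.$$

Its fourth moment is bounded by Eq. (4). So $\varepsilon\to0$ exactly when $\nu$ concentrates at the origin, that is, when $\nu[t_1,t_2]/\nu[0,t_1]\to0$ for all $0<t_1<t_2$. The weight $\pi t/\sinh\pi t$ is positive and continuous and can be dropped from this ratio. We have proved the following classification.

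**Theorem 1.** *For any sequence of node distributions, the following are equivalent:*

1. *It flows to the fixed point $P(k)\propto k^{-1}$.*
2. *$P(2;\alpha)/P(1;\alpha)\to1/2$ in $\omega$-probability.*
3. *The number $\varepsilon$ of Eq. (7) tends to zero.*
4. *For all $0<t_1<t_2$,*
$$\int_{t_1}^{t_2}|H_{it}|^2dt\Big/\int_0^{t_1}|H_{it}|^2dt\to0. \tag{9}$$

The function $H_a$ thus detects scale-free networks on the real axis and the fixed point on the imaginary axis.

### C. Classes of node distributions

We use two standard facts. Marginals of log-concave functions are log-concave (Prékopa's theorem [14]). A log-concave density on the line is bounded by the inverse of its standard deviation [15].

Put $\tau^2=1+\operatorname{Var}\ln\rho$. When this is finite, $g_1$ has variance $\operatorname{Var}\ln\rho+\pi^2/6\le2\tau^2$. At least half its mass lies in an interval of length $4\tau$, so $\|g_1\|^2\ge1/(16\tau)$. Also $\|g_1\|^4\le(\sup g_1)^2\le2\varepsilon\|g_1\|^2$. Together these give

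$$\varepsilon\ge\frac1{32\tau},\qquad \varepsilon^2\le16\tau\,\|g_1'\|^2. \tag{10}$$

In particular, $\tau\to\infty$ is always necessary for the flow. We can now decide several classes.

- **The examples of Ref. [1].** For $p(x)=(1-\beta)x^{-\beta}$ on $(0,1)$, we have $|H_{it}|^{-2}=1+\beta^2t^2/(1-\beta)^2$, so (9) holds as $\beta\to1$. For a Gaussian, $|H_{it}|^2=(1+t^2)^{-D/2}$ whatever the covariance. Shrinking the variance therefore has no effect, whereas $D\to\infty$ gives (9).

- **Independent coordinates.** Let $p(x)=\prod_{j=1}^Df(x_j)$ for any density $f$. Then $H_{it}=\chi(t)^D$ with $\chi(t)=\int f^{1+it}$. *The flow occurs as $D\to\infty$ if and only if $\ln f(X_1)$ is not confined to an arithmetic progression.*

  If it is not so confined, then $\max_{[t_1,t_2]}|\chi|<1$ while $|\chi(t)|\to1$ as $t\to0$, and the ratio (9) decays exponentially. Otherwise $|\chi|$ has a period $t_1$, and the ratio equals 1 for $t_2=2t_1$. A density taking two positive values thus has $\tau\to\infty$ without flowing to the fixed point.

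- **Multifractals.** Take $\rho=q(X)$ for a self-similar measure with weights $\pi_j$, a common contraction ratio $r$, and first-level pieces at least $d_0>0$ apart. *The flow occurs as $R\to0$ whenever the numbers $\ln\pi_j$ lie in no arithmetic progression.*

  Indeed, for $d_0r^n\le R<d_0r^{n-1}$ the ball around $X$ meets only one piece of level $n$. Then $q(X)$ is a product of $n$ independent weights and an independent factor. That factor is the mass of a ball of radius $R/r^n\ge d_0$ centered in the support, so it lies in $[c,1]$. Hence $H_{it}=(\sum_j\pi_j^{1+it})^n\psi_R(t)$, with $|\psi_R|\le1$ everywhere and $|\psi_R|\ge1/2$ on a fixed neighborhood of 0. The preceding argument applies.

- **Log-concave densities.** *The flow occurs if and only if $\operatorname{Var}\ln p(X)\to\infty$.* This variance is at most $D$ [16], so the dimension must grow.

  For sufficiency, note that $V(s)=\mathrm{Vol}\{p\ge e^{-s}\}$ is log-concave by Prékopa's theorem. The variable $\gamma_1-\ln p(X)$ has variance $\tau^2$ and the log-concave density $\psi(s)=e^{-s}V(s)$. Being unimodal, $\psi$ has total variation at most $2/\tau$. Since $g_1=\psi*(\kappa_1+\kappa_1')$, we get $\|g_1'\|\le C/\tau$, and Eq. (10) gives $\varepsilon^2\le C/\tau$.

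- **Correlation networks.** Thresholding Pearson correlations gives a spatial network on the directions of the centered data vectors. Let these vectors be Gaussian in $\mathbb R^D$ with mean zero and covariance $\Sigma$, whose eigenvalues satisfy $1\le\lambda_1\le\dots\le\lambda_D\le\Lambda$ for a fixed $\Lambda$. Let $\bar\lambda$ be their average. *With $\rho=p(X)$, the flow occurs if and only if $F^2=\sum_j(\lambda_j-\bar\lambda)^2\to\infty$.*

  The direction has density $p(x)\propto(x^T\Sigma^{-1}x)^{-D/2}$. Up to a constant, $\ln p(X)$ is therefore $(D/2)\ln Y$, where $Y=\sum_j\lambda_je_j^2\in[1,\Lambda]$ and $e$ is a uniform unit vector. Since $\operatorname{Var}Y=2F^2/[D(D+2)]$, we have $\tau\asymp1+F$, which proves necessity.

  For sufficiency, group consecutive coordinates in pairs, with one triple if $D$ is odd, and condition on the direction of $e$ within each group. This replaces the eigenvalues of each group by a common weighted average, which changes $F$ by at most $\sqrt3\Lambda$. Now $Y$ is linear in a Dirichlet vector with parameters 1 or $3/2$, so it has a log-concave density $\psi$. For large $F$, the function $y\psi(y)$ is unimodal and at most $CD/F$. The density of $(D/2)\ln Y$ thus has total variation at most $C/F$, and averaging over the conditioning preserves this bound. Hence $\|g_1'\|\le C/F$ and $\varepsilon^2\le C/F$.

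## III. Finite networks with a log-concave density

### A. An exact inequality

We now take exactly $N\ge2$ nodes with a log-concave density on $\mathbb R^D$, any norm and any $R>0$. Let $K$ be the connectivity of a node, $P(k)$ its distribution, and $T(k)=\Pr\{K\ge k\}$.

Given $X$, the variable $K$ is binomial with parameters $N-1$ and $q(X)$. We may therefore identify $\{K\ge k\}$ with $\{B_k\le q(X)\}$, where $B_k$ is the $k$-th smallest of $N-1$ independent uniform variables on $(0,1)$. For $1\le k\le N-1$ define

$$G_k(s)=\Pr\{\ln B_k\le s+\ln q(X)\}. \tag{11}$$

The function $q$ is log-concave, being the convolution of $p$ with the indicator of a ball. The set $\{(x,y,s):y\le s+\ln q(x)\}$ is thus convex. The density of $\ln B_k$, proportional to $e^{ky}(1-e^y)^{N-1-k}$ on $y<0$, is also log-concave. By Prékopa's theorem, *$G_k$ is log-concave.*

For $s\le0$, $G_k(s)$ is an average of binomial tails with success probability $e^sq(X)$. Differentiating from the left gives

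$$G_k(0)=T(k),\qquad G_k'(0)=kP(k),\qquad G_k''(0)=k\,[\,kP(k)-(k+1)P(k+1)\,]. \tag{12}$$

The inequality $G_kG_k''\le G_k'^2$ now reads $kP(k)\,T(k+1)\le(k+1)P(k+1)\,T(k)$. In other words,

$$h(k)=\frac{kP(k)}{T(k)}\quad\text{is nondecreasing on }1\le k\le N-1. \tag{13}$$

### B. The $k^{-1}$ law at finite size

We measure broadness by the largest probability of an octave,

$$b=\max_{k\ge1}\Pr\{k\le K<2k\}.$$

Fix an integer $L\ge2$ and a tolerance $\eta>0$. Call $k\ge1$ *regular* if

$$e^{-\eta}\,kP(k)\le jP(j)\le e^{\eta}\,kP(k)\qquad\text{for all }k\le j\le Lk.$$

We show that the irregular values have probability $O(\sqrt b)$. We may assume $1+2L\sqrt b\le e^\eta$, since otherwise the claim is trivial.

Split the connectivities into blocks $[L^i,L^{i+1})$, $i\ge0$, with probabilities $M_i\le Lb$. Put $T_i=T(L^i)$ and $h_i=h(L^i)$. Let $n$ be the first index with $T_{n+3}<\sqrt b$. The blocks $i\ge n$ have total probability at most $\sqrt b+3Lb$, which settles the case $n=0$.

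For $k$ in a block $i<n$ and $k\le j\le Lk$, Eq. (13) gives

$$jP(j)\ge kP(k)\,\frac{T_{i+2}}{T_i}\ge\frac{kP(k)}{1+2L\sqrt b},\qquad jP(j)\le h_{i+2}\,T(k).$$

The whole block is therefore regular unless $h_{i+2}>e^\eta h_i$. The sum of $1/k$ over a block lies between $\ln L$ and $L$, so an exceptional block satisfies

$$M_i\le Lh_{i+2}\le\frac{L\,(h_{i+2}-h_i)}{1-e^{-\eta}}.$$

These bounds telescope to at most $2Lh_{n+1}/(1-e^{-\eta})$. Moreover,

$$Lb\ge M_{n+1}\ge h_{n+1}T_{n+2}\ln L\ge h_{n+1}\sqrt b\,\ln L,$$

so $h_{n+1}\le L\sqrt b/\ln L$, and the claim follows.

Conversely, suppose that the regular values in some octave have probability at least $c$. One of them satisfies $kP(k)\ge c$, and summing over $[k,Lk]$ gives $ce^{-\eta}\ln L\le1$. This is impossible for large $L$. We obtain:

**Theorem 2.** *For every log-concave density, norm, $D$, $N$ and $R$, Eq. (13) holds and*

$$\Pr\{K\ge1\text{ and }K\text{ is not regular}\}\le C(L,\eta)\sqrt b .$$

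*Along any sequence of such networks, this probability tends to zero for all $L$ and $\eta$ if and only if $b\to0$.*

## IV. An explicit family in high dimension

We now use the Euclidean distance and take $X=(a_1\xi_1,\dots,a_D\xi_D)$ with arbitrary scales $a_i>0$. The $\xi_i$ are independent, with a fixed log-concave density $f$ that has mean 0 and variance 1 and is not uniform on an interval. After a translation and a rotation, this family includes every nondegenerate Gaussian. Constants may depend on $f$.

### A. The effective dimension

For $u>0$ let $Z_u(x)=\int f(y)e^{-u(x-y)^2}dy$. Let $(\xi,\zeta)$ have the tilted density $f(x)f(y)e^{-u(x-y)^2}/Z_u(x)$, under which $\xi$ still has density $f$. Define

$$\ell_u=-\ln Z_u(\xi),\qquad W_u=u(\xi-\zeta)^2,\qquad w=\min(u,1).$$

The joint limit rests on the following bounds, which are uniform in $u>0$:

$$\mathbb EW_u^4+\mathbb E(\ell_u-\mathbb E\ell_u)^4\le Cw^4, \tag{14}$$

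$$\operatorname{Var}\ell_u\ge cw^2,\qquad \mathbb E\operatorname{Var}(W_u|\xi)\ge cw^2. \tag{15}$$

We first prove (14) for $u\le1$. The tilt is a decreasing function of $|x-y|$, so it lowers the moments of $|x-y|$. Thus $\mathbb EW_u^4\le u^4\,\mathbb E(\xi-\xi')^8$, where $\xi'$ is an independent copy of $\xi$. Jensen's inequality gives $0\le\ell_u\le u(\xi^2+1)$. Since $f$ has all moments, (14) follows.

For $u\ge1$, cut the line into consecutive intervals of length $u^{-1/2}$, with probabilities $\pi_j$. On the $j$-th interval,

$$Z_u\ge\pi_j/e,\qquad Z_{u/2}\le\sum_i\pi_i\,e^{-(|i-j|-1)_+^2/2}.$$

Summing over $j$ gives $\mathbb Ee^{W_u/2}=\mathbb E[Z_{u/2}(\xi)/Z_u(\xi)]\le C$.

Next put $f_u=\sqrt{u/\pi}\,Z_u$, so that $f_u\le\sup f$. For $t\le1$, the inequality $f_u\le t$ can hold only on intervals with $\pi_j\le Ctu^{-1/2}$. At most $4A\sqrt u$ intervals meet $[-A,A]$ when $A\ge1$. Hence $\Pr\{f_u(\xi)\le t\}\le CAt+A^{-2}$, which is $O(t^{2/3})$ for $A=t^{-1/3}$. All moments of $\ln f_u(\xi)$ are therefore uniformly bounded, and this completes (14).

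For (15) it suffices to consider sequences $u\to u_*\in[0,\infty]$. In the three cases $u_*=0$, $0<u_*<\infty$ and $u_*=\infty$, the quantity $w^{-1}\ln[Z_u(\xi)/Z_u(\xi')]$ converges almost surely to

$$\xi'^2-\xi^2,\qquad \ln\frac{Z_{u_*}(\xi)}{Z_{u_*}(\xi')},\qquad \ln\frac{f(\xi)}{f(\xi')},$$

respectively. None of these is almost surely zero, because $Z_{u_*}$ is analytic and nonconstant and $f$ is not uniform. Likewise, $w^{-2}\operatorname{Var}(W_u|\xi)$ converges to the positive limits $\operatorname{Var}((\xi-\xi')^2|\xi)$, $\operatorname{Var}(W_{u_*}|\xi)$ and $1/2$. The last follows by dominated convergence, since the conditional density of $\sqrt u(\zeta-\xi)$ is proportional to $f(\xi+y/\sqrt u)e^{-y^2}$. Fatou's lemma now gives (15).

Differentiation shows that $\partial_u\mathbb E\ell_u=\mathbb EW_u/u$ and $\partial_u^2\mathbb E\ell_u=-\mathbb E\operatorname{Var}(W_u|\xi)/u^2$. Hence $\mathbb EW_u/u$ decreases continuously and strictly from 2 to 0, and

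$$I(u):=\mathbb E\ell_u-\mathbb EW_u=\int_0^u\mathbb E\operatorname{Var}(W_v|\xi)\,\frac{dv}v\asymp\ln(1+u^2). \tag{16}$$

For $R^2<2\sum_ia_i^2$ there is consequently a unique $\theta>0$ such that

$$\theta R^2=\sum_i\mathbb EW_{u_i},\qquad u_i=\theta a_i^2,$$

and it decreases with $R$. Define

$$m=\sum_iI(u_i),\qquad \sigma^2=\sum_i\operatorname{Var}\ell_{u_i},\qquad \Delta=\sum_i\min(u_i,1)^2. \tag{17}$$

For larger $R$ set $\theta=m=\sigma=\Delta=0$. We call $\Delta$ the effective dimension. Equations (14)–(16) give $\sigma^2\asymp\Delta$ and $m\ge c\Delta$.

### B. Connectivity distribution

Take independent tilted pairs $(\xi_i,\zeta_i)$ with parameters $u_i$, and let $S=\sum_i(W_{u_i}-\mathbb EW_{u_i})$. Changing measure in the definition of $q$ gives the identity

$$-\ln q(X)=m+\sum_i(\ell_{u_i}-\mathbb E\ell_{u_i})-\ln J,\qquad J=\mathbb E\left[e^S\mathbf 1_{S\le0}\,\middle|\,X\right]\le1. \tag{18}$$

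Suppose that $\Delta\to\infty$, and let $\phi$ and $\Phi$ be the standard normal density and distribution function. By (14), (15) and Lyapunov's theorem, the sum in (18) divided by $\sigma$ is asymptotically standard normal.

To control $J$, let $M$ and $\hat\sigma^2$ be the mean and variance of $S$ given $X$. The same bounds give

$$\mathbb EM^2\le C\Delta,\qquad \mathbb E\hat\sigma^2\asymp\Delta,\qquad \operatorname{Var}\hat\sigma^2\le C\Delta.$$

Thus $\hat\sigma\asymp\sigma$ with probability tending to one, and $M/\hat\sigma$ is bounded in probability. Given $X$, the terms of $S$ are independent, and the sum of their third absolute central moments has expectation at most $C\Delta$. For any $\delta>0$, the Berry–Esseen theorem yields

$$J\ge e^{-\delta\hat\sigma}\Pr\{-\delta\hat\sigma\le S\le0\,|\,X\}
=e^{-\delta\hat\sigma}\left[\Phi\Big(-\frac M{\hat\sigma}\Big)-\Phi\Big(-\frac M{\hat\sigma}-\delta\Big)+o_P(1)\right].$$

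Since $\delta$ is arbitrary, $(\ln J)/\sigma\to0$ in probability. Therefore

$$\frac{-\ln q(X)-m}{\sigma}\ \Rightarrow\ \mathcal N(0,1). \tag{19}$$

We now make this statement local. The variable $B_k$ is distributed as $\gamma_k/\gamma_N$, with both sums taken from the same exponentials. Hence $\mathbb E\ln^2(NB_k/k)\le C/k$ for all $k<N$. Put

$$z_k=\frac{m+\ln(k/N)}{\sigma}.$$

Along any sequence with $z_k\to z\in[-\infty,\infty]$, Eqs. (11) and (19) give $G_k(\sigma x)\to\Phi(x-z)$ for every $x$.

The functions $\ln G_k(\sigma x)$ are concave by Sec. III. When concave functions converge to a differentiable function, their one-sided derivatives converge too, because they are bracketed by difference quotients. For finite $z$, Eq. (12) then gives $\sigma kP(k)\to\phi(z)$.

Taking $x=0$ also gives $T(k)=\Phi(-z_k)+o(1)$ uniformly in $k<N$. This implies $b\to0$: we have $z_{2k}-z_k\to0$, while $z_k\to\infty$ for $k\ge N/2$.

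Suppose instead that $\Delta$ stays bounded. For $\theta>0$ we have $\mathbb ES=0$, $\mathbb ES^2\asymp\Delta$ and $\mathbb ES^4\le C\Delta^2$. Hölder's inequality gives

$$\Pr\{S\le0\}\ge\frac{(\mathbb ES^2)^2}{4\,\mathbb ES^4}\ge c.$$

Together with Chebyshev's inequality, this gives $\mathbb EJ\ge c$. Since $J\le1$, Eq. (18) shows that $|\ln q(X)+m|\le C$ with probability at least $c$. The same holds for $\theta=0$, because $q$ increases with $R$.

If $P(0)$ stays away from 1, Eq. (18) also forces $Ne^{-m}\ge c$. A binomial variable of mean $\lambda\ge c$ lies in $[\lambda/2,C\lambda]$ with probability bounded below, by the Paley–Zygmund and Markov inequalities. A bounded number of octaves then carries probability at least $c$, so $b\not\to0$. We have proved:

**Theorem 3.** *If $\Delta\to\infty$, then $P(0)=\Phi(z_1)+o(1)$ and, for each fixed $A$,*

$$P(k)=\frac{1+o(1)}{\sqrt{2\pi}\,\sigma k}\,\exp\left[-\frac{\big(m+\ln(k/N)\big)^2}{2\sigma^2}\right] \tag{20}$$

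*uniformly over the integers $1\le k<N$ with $|z_k|\le A$. No relation between $N$ and $D$ is required. If $\limsup P(0)<1$, then the $k^{-1}$ law of Theorem 2 holds if and only if $\Delta\to\infty$.*

### C. The dependence on $N$ and $D$

The condition on $\Delta$ requires no fine tuning. Let $N\to\infty$ and $r=\sum_ia_i^4/\max_ia_i^4\to\infty$. For equal scales, $r=D$. Take any cutoffs for which the expected fraction $P(0)$ of isolated nodes tends to a limit $\Phi(z)\in(0,1)$.

For comparison, choose a cutoff $R'$ whose parameter $\theta'$ satisfies $\sum_i(\theta'a_i^2)^2=\min(r,\sqrt{\ln N})$. All the $u_i'$ are at most 1, so $\Delta'\to\infty$ and $m'\asymp\sigma'^2\asymp\Delta'\le\sqrt{\ln N}$. Theorem 3 gives $P(0)\to0$ at $R'$. Since $P(0)$ decreases with the cutoff, eventually $R<R'$, and so $\Delta\ge\Delta'\to\infty$.

Theorem 3 now gives $z_1\to z$. As $\sigma=O(\sqrt m)$, it follows that $m\sim\ln N$. For equal scales this reads $DI(u)\sim\ln N$, and Eqs. (16) and (17) give $\sigma^2\asymp\min(D,\ln N)$.

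The constants at the two extremes follow from the pointwise limits in the proof of (15), with uniform integrability supplied by (14). Write $\mu_4=\mathbb E\xi^4$. As $u\to\infty$, $\operatorname{Var}\ell_u\to\operatorname{Var}\ln f(\xi)$. As $u\to0$, $\operatorname{Var}\ell_u\sim(\mu_4-1)u^2$ and $I(u)\sim(\mu_4+3)u^2/2$. This gives:

**Corollary.** *If $N\to\infty$ and $r\to\infty$ at any relative rate and $P(0)\to\Phi(z)\in(0,1)$, then $\sigma\to\infty$ and*

$$P(k)=\frac{\phi(z)+o(1)}{\sigma\,k}\qquad\text{whenever }k\ge1\text{ and }\ln k=o(\sigma). \tag{21}$$

*For equal scales, $\sigma^2\asymp\min(D,\ln N)$, and*

$$\sigma^2\sim\begin{cases}D\,\operatorname{Var}\ln f(\xi),& D\ll\ln N,\\[4pt] \dfrac{2(\mu_4-1)}{\mu_4+3}\,\ln N,& D\gg\ln N.\end{cases}$$

For the standard Gaussian the whole crossover is explicit. With $y=2u/(1+2u)$ we have $\ell_u=\tfrac12[y\xi^2-\ln(1-y)]$, so

$$\sigma^2=\frac{Dy^2}2,\qquad y^2-y-\ln(1-y)\sim\frac{2\ln N}{D}.$$

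Thus $\sigma^2$ passes from $D/2$ to $\tfrac23\ln N$ as the dimension increases.

## V. Discussion

We have classified the node distributions that flow to $P(k)\propto k^{-1}$, both at a prescribed scale, in Eq. (6), and intrinsically, in Theorem 1. For log-concave densities, Theorem 2 gives a criterion for finite networks with constants independent of size and dimension. Theorem 3 determines the connectivity distribution when dimension and size grow together, a regime that Eq. (1) does not cover.

In Ref. [1] the fixed point was associated with the collapse of the node distribution onto a set of measure zero. Growing dimension provides another route, which needs no singularity of the density. A standard Gaussian cloud already produces a truncated power law of exponent one, down to $k=1$. This suggests that such an exponent, observed in thresholded high-dimensional data, need not indicate any special organization.

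Equations (20) and (21) concern the ensemble average, and we have not obtained their rate of convergence. In the regime of the Corollary, $\sigma$ is at most of order $\sqrt{\ln N}$, so we expect the log-normal truncation to be visible at realistic sizes.

Two extensions remain open. Correlation networks, and independent coordinates that are not log-concave, were classified here only with $N\to\infty$ taken first. In their joint limit the concavity argument of Sec. III is not available, and the arithmetic exception of Sec. II C shows that some further condition will be needed.
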